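\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}

\title[Positive solutions of logarithmic Choquard equations]{Infinitely many positive solutions of quasilinear logarithmic Choquard equations with exponential growth in $\R^N$}
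\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the $N$-Laplacian Choquard equation with logarithmic kernel, periodic potential and critical exponential growth. We prove that it has infinitely many geometrically distinct positive solutions of bounded energy. This holds for every periodic potential if $N=2$, and for an open dense set of potentials if $N\ge3$. For nonconstant potentials in the plane, and for the same dense set in higher dimensions, we also prove that either some solution is not isolated, or the energies accumulate at $c_0+k/N$ for every $k\ge1$, where $c_0$ is a mountain pass level. The usual multibump construction is unavailable, since the interaction of two bumps diverges with their distance. We use instead distant Moser bubbles, held in place by the Robin function of the operator. No symmetry or nondegeneracy is assumed.
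\end{abstract}
\maketitle

\section{Introduction and main results}

Let $N\ge2$ and consider the Schr\"odinger--Poisson system
\[
\begin{cases}
-\Delta_Nu+V(x)|u|^{N-2}u=f(u)v,\\
(-\Delta)^{N/2}v=F(u),
\end{cases}\qquad x\in\R^N,
\]
where $V$ is periodic and $F(t)=\int_0^tf$. Solving the second equation by means of the kernel $I_N(x)=\gamma_N^{-1}\log(1/|x|)$, where $\gamma_N=2^{N-1}\pi^{N/2}\Gamma(N/2)$, we obtain the Choquard equation
\begin{equation}\label{main}
-\Delta_Nu+V|u|^{N-2}u=(I_N*F(u))f(u)\qquad\text{in }\R^N,
\end{equation}
whose energy is
\[
E(u)=\frac1N\int_{\R^N}\big(|\nabla u|^N+V|u|^N\big)-\frac12\int_{\R^N}(I_N*F(u))F(u).
\]
For $f$ of critical exponential growth, Cassani and Tarsi \cite{CT} in the plane, and Bucur, Cassani and Tarsi \cite{BCT} for $N\ge3$, found one solution. It lies at a mountain pass level below the compactness threshold $1/N$. See \cite{CDL,BM} for related results. Our purpose is to find out what lies above this threshold.

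For local periodic equations the answer goes back to Coti Zelati and Rabinowitz \cite{CZR}, following S\'er\'e \cite{Se}. If there are finitely many solutions near the mountain pass level, then sums of distant translates generate infinitely many more. The same holds for decaying convolution kernels \cite{Ack}. With the logarithmic kernel, however, the energy of two bumps at distance $D$ grows like $\log D$. Cingolani and Weth \cite{CW} used this confinement, for planar equations with power nonlinearities, to prove compactness up to translations at all positive levels. The infinitely many solutions found in \cite{CW,CCW} come from the evenness of the energy and need not be positive. To our knowledge, no multiplicity result for positive solutions of \eqref{main} with a general periodic potential is available.

We show that at critical growth the logarithm no longer confines. Put $N'=N/(N-1)$ and $\alpha_N=N\omega_{N-1}^{1/(N-1)}$, where $\omega_{N-1}$ is the area of the unit sphere. We assume:
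\begin{itemize}
\item[$(V)$] $V$ is continuous, positive and $\Z^N$-periodic;
\item[$(f_1)$] $f\in C^1(\R)$, $f=0$ on $(-\infty,0]$, $f>0$ on $(0,\infty)$, and $f(t)\asymp t^{q-1}$ as $t\to0^+$ for some $q>N$;
\item[$(f_2)$] the function $h=F/f$ satisfies $-C\le h'\le\frac2N-\delta$ on $(0,\infty)$, for some $C,\delta>0$;
\item[$(f_3)$] $h'(t)\le0$ for large $t$, and $h'(t)\to0$ as $t\to\infty$;
\item[$(f_4)$] $F(t)\sim\kappa\,t^pe^{\alpha_Nt^{N'}}$ as $t\to\infty$, for some $\kappa>0$ and $p>-N'$.
\end{itemize}
These are the hypotheses of \cite{BCT}, with a more precise behaviour at infinity. The model example is
\[
F(t)=\kappa\,t_+^q\,e^{\alpha_Nt_+^{N'}},\qquad q>N.
\]

We write $\|u\|^N=\int(|\nabla u|^N+V|u|^N)$. A \emph{solution} is a nonzero weak solution $u\in W^{1,N}(\R^N)$ with $\int\log(e+|x|)F(u)<\infty$. By standard regularity theory and the Harnack inequality, solutions are bounded, of class $C^1$ and positive. They are \emph{geometrically distinct} if they are not $\Z^N$-translates of one another. A solution is \emph{isolated} if some $W^{1,N}$-neighbourhood of it contains no other solution. The \emph{Robin function} of $V$ is
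\[
R_V(\xi)=\lim_{r\to0}\Big(\capa_V(r,\xi)^{-\frac1{N-1}}+\log r\Big),
\]
where
\[
\capa_V(r,\xi)=\frac1{\omega_{N-1}}\inf\Big\{\int_{|x-\xi|>r}\big(|\nabla\phi|^N+V|\phi|^N\big):\ \phi=1\text{ on }B_r(\xi)\Big\}.
\]

\begin{theorem}\label{thm1}
Assume $(V)$ and $(f_1)$--$(f_4)$. If $N\ge3$, assume also that $R_V$ is not constant. Then \eqref{main} has infinitely many geometrically distinct positive solutions with energy less than $2/N$.
\end{theorem}

This follows from a description of all the higher levels.

\begin{theorem}\label{thm2}
Assume $(V)$ and $(f_1)$--$(f_4)$, and that $R_V$ is not constant. There is $c_0\in(0,1/N)$ such that, for every integer $k\ge1$, at least one of the following holds:
\begin{itemize}
\item[(i)] some positive solution with energy less than $(k+1)/N$ is not isolated;
\item[(ii)] there are positive solutions whose energies increase strictly to $c_0+k/N$.
\end{itemize}
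\end{theorem}

Thus, if all solutions are isolated, there are positive solutions of arbitrarily large energy, and their energies have infinitely many accumulation points. The hypothesis on $R_V$ is mild.

\begin{proposition}\label{robin}
The limit defining $R_V$ exists uniformly in $\xi$, and $R_V$ is continuous and periodic. The potentials for which $R_V$ is not constant form an open dense subset of those satisfying $(V)$, in the uniform norm. If $N=2$, then $R_V$ is constant only when $V$ is constant.
\end{proposition}

We do not know whether the last assertion holds for $N\ge3$. The borderline growth $p=-N'$ is not treated here.

The mechanism is the following. A Moser bubble has energy close to $1/N$, however small its mass $\int F$ may be. At distance $D$ from a solution $u_*$ it therefore escapes the confinement by concentrating. The resulting energy at the position $\xi$ behaves like
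\[
E(u_*)+\frac1N-e^{aR_V(\xi)}\,e^{-b(\log D)^2(1+o(1))},\qquad a,b>0.
\]
The periodic factor varies at unit scale, while the attraction is felt only at the scale $D/\log D$. So the bubble is pinned. On bounded planar domains, bubbles have been glued to nondegenerate solutions of local equations in \cite{GMNP,MTV}; there the solutions change sign and the equation varies along the family. Here the equation is fixed and the argument is homological.

\subsection*{Overview}
Section \ref{s2} contains preliminaries and the proof of Proposition \ref{robin}. In Section \ref{s3} we show that every nonconstant periodic function pins some homology class. In Section \ref{s4} we compute the energy of a distant bubble. In Section \ref{s5} we recover enough compactness and prove the theorems. Since Palais--Smale sequences behave badly at this growth \cite{CoTi}, we pass through exact solutions on large tori.

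\section{On the Robin function}\label{s2}

We replace $u$ by $\omega_{N-1}^{1/N}u$ and $dx$ by $dx/\omega_{N-1}$, and absorb a constant in $F$. This leaves $E$, $\|u\|$ and $R_V$ unchanged. From now on the kernel is $\log(1/|x|)$, $|B_r|=r^N/N$, and $F(t)\sim\kappa t^pe^{Nt^{N'}}$. Put
\[
m(u)=\int F(u),\quad v_u=\log\tfrac1{|\cdot|}*F(u),\quad\Lambda_u=\log^+\tfrac1{|\cdot|}*F(u),\quad\F(u)=\tfrac12\int v_uF(u).
\]
Spherical means are denoted by $\bar u$. Extend $h$ by zero to $(-\infty,0]$. By $(f_2)$,
\begin{equation}\label{Q}
Q(u):=E(u)-\tfrac12E'(u)[h(u)]=\tfrac1N\|u\|^N-\tfrac12\int\big(h'(u)|\nabla u|^N+V|u|^{N-1}h(u)\big)\ge\tfrac\delta2\|u\|^N.
\end{equation}

We identify the torus $\T_n=\R^N/n\Z^N$ with a cube centred at $0$, and let $X_n=W^{1,N}(\T_n)$. With the geodesic distance in the kernel, $E$ is a $C^1$ functional on $X_n$. It agrees with the original one on functions supported in $B_{n/4}$. Functions on $\R^N$ are compared with elements of $X_n$ by restriction to the cube.

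Let $a^N=\min V$ and $\delta_\ell=(e^{a\ell}-1)^{-1}$. Let $\chi_\ell$ equal $1$ on $B_\ell$, equal $0$ outside $B_{2\ell}$, and equal $1-\delta_\ell(e^{a(|x|-\ell)}-1)$ in between. Then $|\nabla\chi_\ell|\le a(1-\chi_\ell+\delta_\ell)$, and convexity of $t^N$ gives
\begin{equation}\label{cut}
\|\chi u\|\le(1+\delta_\ell)\|u\|
\end{equation}
for $\chi=\chi_\ell$. The same holds for $\chi=1-s+s\chi_\ell$ with $0\le s\le1$, and for sums of disjointly supported translates of $\chi_\ell$. For $w=\chi u$ we also have
\begin{equation}\label{cutF}
\F(u)\le\F(w)+\int\big(v_w+\tfrac12\Lambda_u\big)\big(F(u)-F(w)\big).
\end{equation}

We use Moser's inequality \cite{Mo}: $\int_Be^{N|z|^{N'}}\le C|B|$ if $z\in W^{1,N}_0(B)$ and $\|\nabla z\|_N\le1$. By Trudinger's inequality we mean its versions with a nonsharp exponent and no boundary condition.

\begin{lemma}\label{moser}
Let $\|u\|\le C_1$, $r\le1$ and $\int_{B_r(y)\cap\{u>k\}}|\nabla u|^N\le\theta<1$. There are $s>1$ and $C$, depending on $C_1,k,\theta$, such that
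\[
\|(1+|u|)f(u)\|_{L^s(B_{r/2}(y))}\le Cr^{-C}.
\]
Moreover $\int_{B_{r/2}(y)}uf(u)\le C(r)\|u\|^N_{W^{1,N}(B_r(y))}$.
\end{lemma}

\begin{proof}
Let $k'=k+C(\log(2/r))^{1/N'}$. For $C$ large, Trudinger's inequality makes $r^{-1}\|(u-k')_+\|_{L^N(B_r(y))}$ as small as we wish. Apply Moser's inequality to the product of $(u-k')_+$ with a cutoff, and use $u_+^{N'}\le(1+\eps)(u-k')_+^{N'}+C_\eps k'^{N'}$. The last assertion follows from the first when the local norm is bounded below, and from Trudinger's inequality and $q>N$ when it is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{robin}]
Put $T=\log(1/r)$ and $\mu(r)=\capa_V(r,\xi)^{-1/(N-1)}$. The energy of a competitor is at least $|1-\bar\phi(1)|^NT^{1-N}+c|\bar\phi(1)|^N$. By H\"older's inequality, $\mu(r)\le T+C$. For $r'<r$, we glue $\mu(r)$ times the minimizer to the function $\mu(r)+\log(r/|x-\xi|)$ and get
\[
\mu(r')+\log r'\ge\mu(r)+\log r-Cr^N(1+T)^N.
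\]
So the limit exists, and $T^N(\capa_V-T^{1-N})\to-(N-1)R_V(\xi)$. These functions of $V$ are concave and locally bounded in $L^\infty$, uniformly in $r$. Hence they are locally Lipschitz, uniformly in $r$. Moving $\xi$ amounts to translating $V$, so this gives uniform convergence, continuity and openness.

For density, let $0\le W\le1$ be continuous and periodic, equal to $1$ within distance $\eps/2$ of $\Z^N$ and to $0$ beyond distance $\eps$. Let $G$ be $T$ times the minimizer for $V+sW$, where $0\le s\le1$. The $s$-derivative of $T^N\capa_{V+sW}$ is $\int WG^N$, and the Lipschitz bound gives $\int G^N\le C$. If $\xi$ is the centre $\xi_1$ of the unit cube, local boundedness of subsolutions \cite{Ser} gives $\int WG^N\le C\eps^N$. If $\xi=0$ and $r<\varrho<1$, then
\[
T+C\ge\big(T-\bar G(\varrho)\big)^N(T+\log\varrho)^{1-N}\ge T-N\bar G(\varrho)-(N-1)\log\varrho,
\]
so $\int WG^N\ge c\,\eps^N|\log\eps|^N$. For small $\eps$, the difference $R_{V+sW}(\xi_1)-R_{V+sW}(0)$ is therefore strictly monotone in $s$.

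Now let $N=2$, and let $G_V$ be the Green function of $-\Delta+V$, normalized by $G_V(\xi,y)=\log(1/|\xi-y|)+O(1)$. Green's representation of the minimizer at $\xi$ shows that $R_V(\xi)$ is the regular part of $G_V$ on the diagonal. Let $b$ be the mean of $V$, and let $U=V-b$. The resolvent identity gives
\[
R_b-R_V(\xi)=\int G_V(\xi,y)G_b(\xi-y)U(y)\,dy.
\]
If $R_V$ is constant, the mean of $U$ times the right side is zero. As quadratic forms, $G_V\ge G_{\max V}$ and $G_b\ge0$. By Schur's product theorem, $G_VG_b\ge G_{\max V}G_b$ as quadratic forms. The last kernel is a convolution kernel with strictly positive Fourier transform. Test with the restriction of $U$ to large squares and divide by their area. Since the kernels decay exponentially, all Fourier coefficients of $U$ vanish.
\end{proof}

\section{On the topology of periodic functions}\label{s3}

All chains and homology groups have coefficients in $\mathbb F_2$. If $R_V$ has an isolated maximum, a bubble can simply be placed there. The next lemma replaces this by a property of all nonconstant functions. Its proof borrows the Koszul complex argument of Roberts \cite{Ro} and the use of valuations from Bieri and Strebel \cite{BS}.

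\begin{lemma}\label{top}
Let $K$ be continuous, $\Z^N$-periodic and not constant. There are $K_1>K_2>\min K$, $C>0$, $j\ge0$ and arbitrarily large $D$ with the following property. Some $(j+1)$-chain $\fZ$ in $\{||x|-D|\le C\}$ has boundary $\fz$ in $\{K>K_1\}$ and, for all large multiples $n$ of some integer, $\fz$ does not bound in
\[
W=\{K>K_2\}\cup B_{D-C}\subset\T_n.
\]
\end{lemma}

\begin{proof}
Choose periodic subcomplexes $\emptyset\ne Y_0\subset\dots\subset Y_N\ne\R^N$ of a fine cubical grid, such that $Y_i\subset\{K>s_i\}\subset\{K>s_i'\}\subset Y_{i+1}$ for some $s_i>s_i'$. Their chain groups are finitely generated free modules over the ring of translations $\cR=\mathbb F_2[T_1^{\pm1},\dots,T_N^{\pm1}]$.

\emph{Step 1: for some $i<N$, a reduced cycle $\fz$ of $Y_i$ generates an infinite submodule of $\tilde H_*(Y_{i+1})$.} Suppose not. We construct nonzero $Q_l\in\mathbb F_2[T_l]$, divisible by $T_l+1$, and $|I|$-chains $c_I$ in $Y_{|I|}$ for $I\subset\{1,\dots,N\}$, such that $c_\emptyset$ is a vertex and
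\begin{equation}\label{kos}
\partial c_I=\sum_{l\in I}Q_l\,c_{I\setminus l}.
\end{equation}
Start with $Q_l=T_l+1$, and suppose the $c_I$ are known for $|I|\le i$. For $|I|=i+1$ the right side of \eqref{kos} is a reduced cycle of $Y_i$. By assumption there are nonzero $P_l\in\mathbb F_2[T_l]$, each of which kills all these classes in $Y_{i+1}$. Replace $Q_l$ by $P_lQ_l$ and $c_I$ by $(\prod_{l\in I}P_l)c_I$. The known relations persist and the new cycles bound, so the induction continues.

The relations \eqref{kos} also hold for $c_I^0=\prod_{l\in I}\frac{Q_l}{T_l+1}\,\square_I$, where $\square_I$ is the unit cube at $c_\emptyset$ spanned by the directions in $I$. We have thus two chain maps from the Koszul complex of $(Q_1,\dots,Q_N)$ to the acyclic complex $C_*(\R^N)$, and they agree in degree zero. They are therefore chain homotopic. In top degree this gives $c_I-c_I^0\in(Q_1,\dots,Q_N)C_N(\R^N)$. Take the coefficient in $\cR$ of an $N$-cell outside $Y_N$. We find that $\prod_lQ_l/(T_l+1)$ vanishes in $\bigotimes_l\mathbb F_2[T_l^{\pm1}]/(Q_l)$. This is false, because each factor is nonzero.

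\emph{Step 2: $\fz$ cannot be pushed to infinity in every direction.} Put $Y=Y_{i+1}$ and $j=\dim\fz$. The ring $\cR/\operatorname{Ann}[\fz]$ is infinite, so it has a quotient which is a one-dimensional domain. Some $T_l$ is transcendental in it. Hence its fraction field has a discrete valuation with $e=(\operatorname{val}T_1,\dots,\operatorname{val}T_N)\in\Z^N\setminus\{0\}$.

Let $\cR^+$ be the Noetherian ring spanned by the monomials $T^a$ with $e\cdot a\ge0$. The classes of the cycles of $Y$ supported in $\{e\cdot x\ge0\}$ form a finitely generated $\cR^+$-module $M$. If $[\fz]\in T^{se}M$ for all $s\in\mathbb N$, Krull's intersection theorem gives $(1+T^eP)[\fz]=0$ for some $P\in\cR^+$. This is impossible, since $T^eP$ has positive valuation. So for some $s$,
\[
\fz\notin\partial C_{j+1}(Y)+C_j\big(Y\cap\{e\cdot x\ge s\}\big).
\]

\emph{Step 3.} Fix a chain $\fZ$ in $\R^N$ with boundary $\fz$. Translate both by $-ke$, where $k$ is a large integer, and put $D=k|e|$. For $C$ large and independent of $k$, the union $\mathsf B$ of the cells meeting $B_{D-C}$ lies in the translated half-space. Hence $\fz$ lies outside the finite image of $C_j(Y\cap\mathsf B)$ in $C_j(Y)/\partial C_{j+1}(Y)$. Finitely generated $\cR$-modules are residually finite. So this remains true modulo $(T_1^n-1,\dots,T_N^n-1)$, for all multiples $n$ of some integer. Thus $\fz$ does not bound in $Y\cup\mathsf B\subset\T_n$. Take $K_1=s_i$ and $K_2=s_i'$.
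\end{proof}

\section{A sharp concentration inequality}\label{s4}

Put $\beta=1+p/N'>0$, $N_*=NN'$, $H=1+\frac12+\dots+\frac1{N-1}$, and
\[
S(\xi)=\frac\kappa Ne^{NR_V(\xi)+H},\qquad K(\xi)=\frac{\beta}{eN_*}S(\xi)^{1/\beta},\qquad g(A)=\Big(\frac{e^{-N_*A^2/2}}A\Big)^{1/\beta}.
\]
We show that a bubble at $\xi$, in an external potential $-A$, has energy close to $1/N-K(\xi)g(A)$. The role of the Robin function in concentration levels goes back to Flucher \cite{Fl} and Lin \cite{Lin}. We use two known facts. First, $\int_{B_1(\xi)}e^{N|z|^{N'}}\le C$ whenever $\|z\|\le1$, by Li and Ruf \cite{LR}. Second, by Carleson and Chang \cite{CC}, if $z_j\rightharpoonup0$ in $W_0^{1,N}(B_\varrho)$ and $\|\nabla z_j\|_N\le1$, then
\begin{equation}\label{CC}
\limsup_j\int_{B_\varrho}\big(e^{N|z_j|^{N'}}-1\big)\le|B_\varrho|\,e^H.
\end{equation}

\begin{proposition}\label{lower}
If $\Lambda_z(\xi)\ge A$, then, uniformly in $z$ and $\xi$ as $A\to\infty$,
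\[
\frac1N\|z\|^N+\frac A2\int_{B_1(\xi)}F(z)\ge\frac1N-(1+o(1))K(\xi)g(A).
\]
\end{proposition}

\begin{proof}
We argue along a sequence on which $A\to\infty$, $z\ge0$ and $\xi$ converges. Put
\[
t=\log\tfrac1{|x-\xi|},\quad Z=z^{N'},\quad m=\int_{B_1(\xi)}F(z),\quad\sigma=\frac Am,\quad\lambda=N'(1-\|z\|^N).
\]
The left side equals $1/N-d$, where $N_*\sigma d=\lambda\sigma-N_*A^2/2$. We may assume $d>0$, so that $\lambda\sigma\to\infty$. It suffices to prove
\begin{equation}\label{mass}
m\le(S(\xi)+o(1))\,\sigma^{\beta-1}e^{-\lambda\sigma}.
\end{equation}
Indeed, \eqref{mass} gives $N_*\sigma d\le\beta\log\big((1+o(1))\sigma S^{1/\beta}g(A)\big)$, and $\log x\le x/e$.

\emph{Step 1.} Let $s=\sigma-1/\lambda$, so that $s\sim\sigma$. By hypothesis,
\[
\int_{t>s}(t-s)F(z)\ge A-sm=\frac m\lambda\ge\frac A{2\sigma}.
\]
Fix $k$ with $Nk\ge\beta+3$. The region where $Z\le t-k\log t$ contributes only $O(s^{-2})$. Let $\hat z=z/\|z\|$, and let $\mu$ be the measure $e^{N\hat z^{N'}}dx$ on $\{t>s\}$, which has bounded mass. Since $N\hat z^{N'}\ge(N+\lambda)Z$, we get
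\[
m\le(\kappa+o(1))\int\lambda\,(Z+2k\log Z-s)_+\,Z^{\beta-1}e^{-\lambda Z}\,d\mu.
\]
The integrand is at most $C\sigma^Ce^{-\lambda\sigma/2}$. Hence $\lambda\sigma\le C\log\sigma$ and $\lambda\log\sigma\to0$. Writing $Z=s+y/\lambda$, we then see that the integrand equals $\sigma^{\beta-1}e^{-\lambda\sigma}(y_+e^{1-y}+o(1))$, uniformly in $y$. So, for every fixed $c>0$,
\[
m\le\kappa\,\sigma^{\beta-1}e^{-\lambda\sigma}\big(\mu\{Z\le(1+c)s\}+o(1)\big).
\]

\emph{Step 2.} From now on $z$ stands for $\hat z$, and $\bar z$ is regarded as a function of $t$. Suppose first that $\bar z(s)\le(1-2c_1)s^{1/N'}$ for some $c_1>0$. The set $\{z\le(1-c_1)s^{1/N'}\}$ has $\mu$-measure $o(1)$. By Trudinger's inequality, the rest of the ball $\{t>s\}$ has volume at most $Ce^{-(N+c_2)s}$, with $c_2>0$. So \eqref{mass} follows by taking $c$ small.

Otherwise $\bar z(s)\ge(1-o(1))s^{1/N'}$. Since $\bar z(0)=O(1)$ and $\|z\|=1$, H\"older's inequality and uniform convexity give $\nabla(z-s^{-1/N}t)\to0$ in $L^N(\{0<t<s\})$. Choose $t_0\in[s/4,s/2]$ with
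\[
\int_{|t-t_0|<1}|\nabla(z-s^{-1/N}t)|^N=o(1/s),
\]
and note that $k_0:=\bar z(t_0)\sim s^{-1/N}t_0$. Subtract from $z$ the product of $z-\bar z$ with a cutoff in $t$, so that the new function equals $k_0$ on $\{t=t_0\}$. By Poincar\'e's inequality on spheres, this changes $\|z\|^N$ by $o(1/s)$.

The region $\{t<t_0\}$ now contributes at least $k_0^N(t_0+R+o(1))^{1-N}$ to the norm, where $R=R_V(\xi)$. On this region replace the function by $k_0(t+R+\eps)_+/(t_0+R+\eps)$, whose Dirichlet energy is $k_0^N(t_0+R+\eps)^{1-N}$. The gain is $((N-1)\eps+o(1))/s$. We obtain a weakly null sequence in $W^{1,N}_0(B_{e^{R+\eps}}(\xi))$, with Dirichlet energy at most $1$, which equals $z$ on $\{t>s\}$. By \eqref{CC}, the mass of $\mu$ is at most $e^{N(R+\eps)+H}/N+o(1)$. Let $\eps\to0$.
\end{proof}

\begin{proposition}\label{upper}
Let $\vartheta=\max(4/5,1-\beta)<1$ and $\eps>0$. For large $A$ there is a continuous family $z=z(\xi,A,\tau)$, with $\xi\in\R^N$ and $\tau\in[0,1]$, such that $\|z\|\le1$ and $z$ is supported in a ball of fixed radius about $\xi$. Moreover, uniformly as $A\to\infty$:
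\begin{itemize}
\item[(i)] $\int_{B_r(\xi)}|\nabla z|^N\to1$ for every $r>0$;
\item[(ii)] $E(z)+A\,m(z)\le\frac1N-(1-\eps)K(\xi)g(A)$;
\item[(iii)] $E(z)+A\,m(z)\le\frac1N-g(A)^\vartheta$ if $\tau\in\{0,1\}$;
\item[(iv)] $\sup\Lambda_z\to0$ if $\tau=0$, and $\sup\Lambda_z/A\to\infty$ if $\tau=1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\sigma=\beta/(N_*K(\xi)g(A))$, so that $\log\sigma\asymp A^2$. Fix a small $r_0$ and put $k=R_V(\xi)-\log r_0$. Let $\phi_\xi$ be the minimizer for $\capa_V(r_0,\xi)$ among functions supported in a large ball about $\xi$. It is unique, hence continuous in $\xi$. With $r=|x-\xi|$, define
\[
U=k\phi_\xi\quad(r\ge r_0),\qquad U=k+\frac1{N'}\log\frac{e^{-N'\sigma}+r_0^{N'}}{e^{-N'\sigma}+r^{N'}}\quad(r\le r_0).
\]
Given $\eps'>0$, we can choose the two radii, using \eqref{cut}, so that the outer part contributes $k+O(\eps')$ to $\|U\|^N$. Put $y=(re^\sigma)^{N'}$. Since $\int_0^Yy^{N-1}(1+y)^{-N}dy=\log Y-H+o(1)$, we find
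\[
\|U\|^N=\sigma+R_V(\xi)-H/N'+O(\eps').
\]
Hence, for bounded $y$,
\[
N(U/\|U\|)^{N'}=N\sigma+NR_V(\xi)+H-N\log(1+y)+O(\eps').
\]
Let $z=(1-\eta)^{1/N}U/\|U\|$, where $\eta=(1-\tau)\sigma^{-3/4}$. Then (i) holds. Put $t=\log(1/r)$ and $w=\sigma\int_{t>\sigma-\sqrt\sigma}F(z)$. The last display gives
\begin{equation}\label{w}
w\ge(1-O(\eps'))\,S(\xi)\,\sigma^\beta e^{-N'\eta\sigma}.
\end{equation}
We also have
\begin{equation}\label{major}
z\le(1-\eta)^{1/N}\sigma^{-1/N}\big(\min(t_+,\sigma)+C\big).
\end{equation}
Thus $z^{N'}-t\le C-c\min(t,\sigma-t)$ for $0\le t\le\sigma$. It follows that the mass of $F(z)$ on $\{t\le\sigma-\sqrt\sigma\}$ is $O(\sigma^{-q/N})$. Consequently
\begin{equation}\label{Ez}
E(z)+A\,m(z)\le\frac{1-\eta}N+\frac1\sigma\Big(Aw-\frac{1-3\sigma^{-1/2}}2\,w^2+o(1)\Big).
\end{equation}
Eliminate $\eta$ by means of \eqref{w} and maximize over $w$. The right side is at most
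\[
\frac1N+\frac1{N_*\sigma}\Big(\frac{N_*A^2}2+\log\frac A{S\sigma^\beta}+O(\eps')\Big)=\frac1N-\frac{\beta-O(\eps')}{N_*\sigma},
\]
which proves (ii). If $\tau=0$, then $\eta=\sigma^{-3/4}$. If $\tau=1$, then $w\ge c\sigma^\beta$. In both cases \eqref{Ez} gives (iii). Finally, (iv) follows from \eqref{major} when $\tau=0$, and from $\Lambda_z(\xi)\ge w/2$ when $\tau=1$.
\end{proof}

\section{The variational framework: proof of Theorems \ref{thm1} and \ref{thm2}}\label{s5}

\subsection{On Palais--Smale sequences}

\begin{lemma}\label{PS}
Let $u_j\in X_{n_j}$ be bounded, with $n_j\to\infty$ and $E'(u_j)\to0$, or let $(u_j)$ be a bounded sequence of solutions. Suppose that $u_j\rightharpoonup u\ne0$ locally. Along a subsequence, the limits
\[
\Delta=\lim\|u_j\|^N-\|u\|^N,\qquad\Xi=\lim\int\log(e+|x|)F(u_j)-\int\log(e+|x|)F(u)
\]
are finite, and the following hold.
\begin{itemize}
\item[(i)] $u$ solves \eqref{main} with $v_u$ replaced by $v_u-\Xi$. The truncations $\min(u_j,k)$ converge strongly, and $E(u_j)\to Q(u)+\Delta/N$.
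\item[(ii)] Either $\Delta=\Xi=0$, or $\Delta\ge1$ and $\liminf_j\sup_y\int_{B_r(y)}|\nabla u_j|^N\ge1$ for all $r>0$.
\end{itemize}
The same is true on a fixed torus, with $\Xi=0$.
\end{lemma}

\begin{proof}
Testing with the negative part shows that we may assume $u_j\ge0$. Write $v_j,\Lambda_j,F_j$ for $v_{u_j},\Lambda_{u_j},F(u_j)$, and put $\zeta_j=\min(1,(2-u_j/l)_+)$. If $\varphi$ is bounded in $W^{1,N}\cap L^\infty$, testing with $\zeta_j\varphi$ gives
\begin{equation}\label{ren}
\int\zeta_j\Big(|\nabla u_j|^{N-2}\nabla u_j\cdot\nabla\varphi+Vu_j^{N-1}\varphi-v_jf(u_j)\varphi\Big)=O(\|\varphi\|_\infty/l)+o(1).
\end{equation}
By Lemma \ref{moser}, $F_j$ converges in $L^1_{\rm loc}$ outside a finite set.

Suppose that $\Theta_j=\int\log(e+|x|)F_j\to\infty$. Then $F_j/\Theta_j$ converges locally to a finite sum $\mu$ of Dirac masses. Also $v_j/\Theta_j\to\log\frac1{|\cdot|}*\mu-b$ in $L^1_{\rm loc}$, where $b+\int\log(e+|x|)\,d\mu=1$. By \eqref{ren}, this limit vanishes a.e.\ on $\{u>0\}$. It is real analytic off the atoms, so $\mu=0$ and $b=0$, a contradiction.

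Thus $\Theta_j$ is bounded. By \eqref{Q}, so is $\F(u_j)$, and therefore so is $\int\Lambda_jF_j$. Hence the limit of $F_j$ has no atoms. It follows that $F_j\to F(u)$ in $L^1$ and $v_j\to v_u-\Xi$ in every $L^s_{\rm loc}$. Since $u\ne0$,
\begin{equation}\label{far}
v_j\le\Lambda_j-c\log(e+|x|)\qquad\text{outside a fixed ball}.
\end{equation}

As in \cite{BoMu}, take $\varphi=\chi_\rho\,(\min(u_j,k)-\min(u,k))$ in \eqref{ren}, and let $j\to\infty$ and then $l\to\infty$. By monotonicity of the $N$-Laplacian, the truncations converge strongly on compact sets. Next take $\varphi=(1-\chi_\rho)\min(u_j,k)$. By \eqref{far}, the nonlinear term is at most $C(k,l)\int_{|x|>\rho-1}F_j$, which is uniformly small for large $\rho$. So the truncations converge globally, and $u_j\to u$ in $L^N$. Now \eqref{ren} gives the equation for $u$. Moreover $E(u_j)=Q(u_j)+o(1)\to Q(u)+\Delta/N$, because $h'(\infty)=0$. This proves (i).

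Testing with $(1-\chi_{\rho_j})h(u_j)$ and using \eqref{far}, we also obtain
\begin{equation}\label{Xi}
c\,\Xi\le\liminf_j\int_{|x|>\rho_j}\Lambda_jF_j\qquad\text{if $\rho_j\to\infty$ slowly enough}.
\end{equation}
Suppose that, for some $k,r$ and along a subsequence, $\sup_y\int_{B_r(y)\cap\{u_j>k\}}|\nabla u_j|^N\le\theta<1$. By Lemma \ref{moser}, $\Lambda_j$ is bounded and $u_jf(u_j)$ converges in $L^1_{\rm loc}$. Then $\Xi=0$ by \eqref{Xi}. By \eqref{far} and Fatou's lemma,
\[
\lim\|u_j\|^N=\lim\int v_ju_jf(u_j)\le\int v_uuf(u)=\|u\|^N,
\]
so $\Delta=0$. If there are no such $k$ and $r$, the second alternative in (ii) holds.

On a fixed torus, $m(u_j)\to\infty$ would give $\F(u_j)/m(u_j)^2\to\infty$, since $F_j/m(u_j)$ would converge to an atomic measure. So $m(u_j)$ is bounded, and the local part of the above argument applies.
\end{proof}

For exact solutions, a single escaping bubble leaves no trace in the limit equation.

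\begin{lemma}\label{poho}
There is $\eps_1=\eps_1(N)>0$ with the following property. If in Lemma \ref{PS} we have $\Delta\le1+\eps_1$, and the $u_j\ge0$ solve the equation exactly outside a fixed ball, then $\Xi=0$.
\end{lemma}

\begin{proof}
Suppose that $\Xi>0$, and drop the index $j$. Let $\Omega=\{|x|>\rho_j\}$ be as in \eqref{Xi}. On $\Omega$ the truncations of $u$ and the mass of $F$ tend to zero, and the Dirichlet energy is at most $1+\eps_1+o(1)$. By Lemma \ref{moser} and local boundedness \cite{Ser}, $u$ and $\Lambda$ tend to zero uniformly at the centres of those balls of radius $1/8$ which carry energy at most $3/4$. So there is a unit ball $B$ such that $u,\Lambda\to0$ uniformly on $\Omega\setminus\frac12B$. By \eqref{Xi},
\begin{equation}\label{contra}
\int_B\Lambda F\ge c>0.
\end{equation}
In particular, by Lemma \ref{moser}, $B$ carries energy at least $1-o(1)$. In the rest of the proof, level sets are taken inside $B$.

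\emph{Step 1: the flux.} For $t\ge1$ put $M(t)=\int_{u>t}(vf-Vu^{N-1})$. Testing with functions of $u$ shows that $M\ge0$ and that $\int_{t<u<t'}|\nabla u|^N=\int_t^{t'}M$. For $\frac12\le\theta<1$ define $\gamma_\theta$ by $\int_1^{\gamma_\theta}M=\theta$. Put
\[
\gamma=\gamma_{1/2},\qquad\Gamma=2\gamma,\qquad\Sigma=\Gamma^{N'},\qquad G=\{u>\gamma\},
\]
so that $\Gamma\to\infty$. Moser's inequality for $(u-\gamma)_+$ gives $\|F\|_{L^s(B)}\le e^{C\Sigma}$ for some $s>1$. Splitting the kernel at distance $e^{-C'\Sigma}$, we get
\begin{equation}\label{pot}
\sup\big(\log^+\tfrac1{|\cdot|}*(F1_G)\big)\le C\Sigma\int_GF+o(1).
\end{equation}
Again by Moser's inequality, $f$ and $F$ are bounded in $L^{s}(\{u\le\gamma_\theta\})$ for some $s=s(\theta)>1$, and $|\{u>t\}|\le Ce^{-ct^{N'}}$. Hence $\Lambda\le C\Sigma$ on $B$. There $\Lambda-v$ is comparable to $\log\dist(0,B)$, and $v>0$ somewhere. So $|v|\le C\Sigma$ on $B$.

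Since $v\le\Lambda$ and $\Lambda\to0$ in every $L^s(B)$, it follows that
\[
-C\Sigma e^{-ct^{N'}}\le M(t)-M(t')\le o(1)\,e^{-ct^{N'}}\qquad(1\le t\le t'\le\gamma_\theta).
\]
Integrating in $t$, we find that $\Gamma M\to1$ uniformly on $[\gamma,\gamma_\theta]$ and that $\gamma_\theta/\Gamma\to\theta$. By $(f_3)$ and $(f_4)$, $h$ is eventually nonincreasing and $h(t)\sim t^{-1/(N-1)}/N_*$. Therefore, up to exponentially small terms,
\[
\int_GvF=h(\gamma)M(\gamma)+\int_\gamma^\infty h'M\le(1+o(1))\frac{h(\theta\Gamma)}\Gamma.
\]
Letting $\theta\to1$, we obtain
\begin{equation}\label{vF}
N\Sigma\int_GvF\le\frac1{N'}+o(1).
\end{equation}

\emph{Step 2: a neck.} If $a>0$ is small, some ball of radius $e^{-3a\Sigma}$ carries energy at least $1-\eps_1$. Otherwise Lemma \ref{moser} would give $M(\gamma)\le C\Sigma e^{Ca\Sigma}|G|^c\le e^{-c'\Sigma}$. Centre the coordinates at this ball. Outside it, the energy of $(u-1)_+$ is at most $3\eps_1$. Reflect by inversion and apply Moser's inequality: if $\eps_1$ is small, $f$ and $F$ are bounded in $L^{2N}$ outside the ball. Hence, for $e^{-2a\Sigma}\le r\le e^{-a\Sigma}$, their integrals over the symmetric difference of $B_r$ and $G$ are $O(e^{-c\Sigma})$.

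Let $\tau=\Sigma^{-1}\log(1/|x|)$. Take $0\le\psi\in C_c^\infty(a,2a)$ with $\int\psi=1$, and let $\zeta(\tau)=\int_0^\tau\psi$. As in \cite{SU}, test the equation with $\psi(\tau)(u-\bar u)$. We have $\int|u-\bar u|^N|x|^{-N}\le C$ and $\int\psi|\nabla\bar u|^{N-2}\nabla\bar u\cdot\nabla(u-\bar u)=0$. So monotonicity gives
\[
\int\psi\,|\nabla(u-\bar u)|^N\to0.
\]
Next test with $\zeta(\tau)$. Since $\int\psi|\nabla\tau|^N=\Gamma^{-N}$ and $\Gamma M(\gamma)\to1$, H\"older's inequality gives $\int\psi|\nabla u|^N\ge1-o(1)$.

\emph{Step 3.} The Pohozaev identity is valid for $C^1$ solutions with continuous right side \cite{DMS}. For the field $X=\Sigma\zeta(\tau)x$ it reads
\[
\int\psi\Big(|\nabla u|^{N-2}(\partial_ru)^2-\frac1N|\nabla u|^N\Big)=\int F\operatorname{div}(vX)+o(1).
\]
By Step 2, the left side is at least $1/N'-o(1)$. After symmetrizing the double integral $\int FX\cdot\nabla v$, the right side becomes
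\[
N\Sigma\int_GvF-\frac\Sigma2\Big(\int_GF\Big)^2+o(1).
\]
So \eqref{vF} forces $\Sigma(\int_GF)^2\to0$. The density $F1_{\Omega\setminus G}$ has bounded $\log^+$ potential, and the mass of $F$ on $\Omega$ tends to zero. Thus \eqref{pot} gives $\int_B\Lambda F\to0$, contradicting \eqref{contra}.
\end{proof}

\subsection{Essential levels and the mountain pass}

We write $|P|$ for the support of a singular chain $P$. ``Homologous to $P$'' always means relative to $|\partial P|$.

\begin{definition}\label{ess}
A number $c$ is an \emph{essential level} if there are $r_*>0$ and a finite set $\cK$ of isolated solutions with energy $c$, with the following property. For each $\eps>0$ there is $\eps_0>0$ such that, for each small $\eta>0$, one can find arbitrarily large $n$, some $u_*\in\cK$ and a chain $\gamma$ in $X_n$ for which:
\begin{itemize}
\item[(a)] $\|u-u_*\|<\eps$ and $E\le c+\eta$ on $|\gamma|$, while $E\le c-\eps_0$ on $|\partial\gamma|$;
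\item[(b)] no chain in $\{E\le c-\eta\}$ is homologous to $\gamma$ in $\{\|u-u_*\|<r_*,\ E<c+r_*\}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{extract}
Let $P$ be a chain of functions supported in a fixed ball, and let $\cO_n\supset|P|$ be open in $X_n$. Let $\mathfrak m_n$ be the infimum of $\max E$ over the chains homologous to $P$ in $\cO_n$. Suppose that $\mathfrak m_n\to c>\max_{|\partial P|}E$ along a sequence. Let $\cK$ be a finite set of isolated solutions with energy $c$, and let $\cK_n$ be either $\cK$ or the set of its lattice translates. Assume:
\begin{itemize}
\item[(i)] $\cO_n\supset\{\dist(u,\cK_n)<r_*,\ E<c+r_*\}$ for some $r_*>0$;
\item[(ii)] for each $\eps>0$ there is $\eps'>0$ such that, for large $n$, the set
\[
\cO_n\cap\{|E-c|<\eps',\ \dist(u,\cK_n)>\eps\}
\]
carries a locally Lipschitz field $X$ with $E'[X]\ge1$ and $\|X\|\le C_n(1+\|u\|)$, whose negative flow does not leave $\cO_n$.
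\end{itemize}
Then $c$ is essential.
\end{lemma}

\begin{proof}
Let $\eps$ be small. By Lemma \ref{PS}(ii) and isolation, $\|E'\|$ is bounded below on the shell $\{\eps/4\le\dist(u,\cK_n)\le2\eps\}$, uniformly for large $n$. So we may take $X$ uniformly bounded on $\{\eps/2\le\dist(u,\cK_n)\le\eps\}$. Crossing this region then lowers $E$ by at least $4\eps_0$, for some small $\eps_0$ independent of $n$.

Take a chain homologous to $P$ on which $E\le c+\eta$, where $\eta<\eps_0$. The flow of $-X$, cut off near $\cK_n$ and below the level $c-3\eps_0$, moves it into
\[
\{E\le c-2\eps_0\}\cup\{\dist(u,\cK_n)<\eps\}.
\]
Subdivide finely. For each of the disjoint $\eps$-balls, let $\gamma$ be the sum of those simplices in it which meet $\{E\ge c-\eps_0\}$. These chains satisfy (a). If none of them satisfied (b), we could replace them all and obtain $\mathfrak m_n\le c-\eta$. This is false for large $n$.
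\end{proof}

\begin{lemma}\label{MP}
There is $c_0\in(0,1/N)$ which is an essential level whenever all solutions with energy $c_0$ are isolated.
\end{lemma}

\begin{proof}
Let $z$ be the multiple of $\min(\sigma,\log^+\frac1{2|x|})$ with $\|z\|=1$. The kernel is nonnegative on its support, and $z^{N'}\ge\sigma-C$ on $B_{e^{-\sigma}/2}$. Hence, for large $\sigma$ and all $\lambda\ge1$,
\[
\F(\lambda z)\ge c\,\sigma^{2\beta-1}\lambda^{2p}e^{c\sigma(\lambda^{N'}-1)}>(\lambda^N-1)/N.
\]
So a segment $P$ of this ray joins $0$ to $\{E<0\}$ with $\max E<1/N$. Let $\cO_n=X_n$ and $c_0=\liminf\mathfrak m_n$. Since $\F(u)\le C\|u\|^q$ for small $\|u\|$, we have $c_0>0$.

Let $u_j\in X_{n_j}$ satisfy $E(u_j)\to c_0$ and $(1+\|u_j\|)E'(u_j)\to0$, with $n_j\to\infty$, or let the $u_j$ be solutions at the level $c_0$. By \eqref{Q} and $(f_3)$, $u_j$ is bounded and $\limsup\int_{u_j>k}|\nabla u_j|^N\le Nc_0<1$ for large $k$. If $\sup_y\|u_j\|_{L^N(B_1(y))}\to0$, then Lemma \ref{moser} gives $\sup\Lambda_{u_j}\to0$ and $\int u_jf(u_j)\le C$. This would imply $\|u_j\|\to0$, which is impossible. So, after lattice translations, Lemma \ref{PS} applies with $\Delta<1$, and $u_j$ converges strongly to a solution.

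The solutions at the level $c_0$ therefore form finitely many orbits, and Lemma \ref{extract} applies with the usual pseudo-gradient field.
\end{proof}

\subsection{Adding a distant bubble}

\begin{proposition}\label{add}
Let $R_V$ be nonconstant, let $c$ be an essential level, and put $c_\infty=c+1/N$. Suppose that, for some $\bar c>c_\infty$, all solutions with energy less than $\bar c$ are isolated. Then $c_\infty$ is the limit of a strictly increasing sequence of essential levels.
\end{proposition}

\begin{proof}
Apply Lemma \ref{top} to the function $K$ of Section \ref{s4}, and fix
\[
0<k_0<\min K<K_2<k_2<k_1<K_1.
\]
The choices in Steps 1 and 2 are made for each of the finitely many $u_*\in\cK$. Throughout, $n$ is large compared with all the other parameters.

\emph{Step 1: a neighbourhood of $u_*$ plus one bubble.} Choose, in this order, $\eps$ small, $r$ small, $\rho$ large and $\bar\pi$ small. Define
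\[
\pi(u)=\int_{B_\rho}(u_+^N-u_*^N)^2,\qquad
\nu(u)=\max\Big(\|u\|^N-\|u_*\|^N-1,\ 1-\sup_y\int_{B_r(y)}|\nabla u|^N\Big),
\]
and let $\cZ_n=\{u\in X_n:\nu\le3\eps,\ \pi\le\bar\pi\}$. Both functions are Lipschitz on bounded sets, uniformly in $n$. As $\rho\to\infty$ and $\bar\pi\to0$, bounded sequences with $\pi\le\bar\pi$ converge weakly to $u_*$. We can therefore arrange the following four properties.

(A) If $\pi(w)\le\bar\pi$, then $\|w\|^N\ge\|u_*\|^N-\eps$. If also $\|w\|^N\le\|u_*\|^N+\eps$, then, by uniform convexity,
\begin{equation}\label{near}
\|w-u_*\|^N\le C\eps.
\end{equation}
Likewise, if $u\in\cZ_n$, then \eqref{near} holds for $u$ outside any ball $B_r(y)$ which carries energy more than $1-4\eps$. Any two such balls meet. So the barycentre $\xi(u)\in\T_n$ of the weight $(\int_{B_r(y)}|\nabla u|^N-1+4\eps)_+$ is well defined and continuous, and \eqref{near} holds for $u$ outside $B_{3r}(\xi(u))$.

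(B) If $w$ satisfies \eqref{near}, $\pi(w)\le\bar\pi$ and $E(w)\le c+\bar\pi$, then $\|w\|^N<\|u_*\|^N+\eps$. Indeed, under \eqref{near}, $\Lambda_w$ is bounded and $v_w\le0$ outside a fixed ball. Hence $\limsup\F(w)\le\F(u_*)$ when $w\rightharpoonup u_*$.

(C) There is $\eps'>0$ such that $\|E'\|\ge\eps'$ on $\cZ_n\cap\{\nu\ge\eps,\ |E-c_\infty|\le\eps'\}$, and no solution satisfies these inequalities. Otherwise Lemma \ref{PS} would apply to a sequence with weak limit $u_*$ and $\Delta=1$, and would give $\nu\to0$.

(D) Let $\cS$ be the set of solutions with $\|u\|^N\le\|u_*\|^N+1+3\eps$ and $\pi(u)\le\bar\pi$. Then every $u\in\cS\setminus\{u_*\}$ satisfies $\|u\|^N\ge\|u_*\|^N+\frac12$ and $E(u)<\bar c$. This follows from Lemma \ref{PS} and the isolation of $u_*$.

\emph{Step 2: an invariant region.} By (A) and Lemma \ref{poho}, $\cS$ is weakly compact, provided $4\eps\le\eps_1$. It is countable, since its points are isolated. So $\pi(\cS)$ is compact and countable. Choose $0<\pi_0<\pi_1<\pi_2<\pi_3<\bar\pi$ with $[\pi_0,\pi_3]\cap\pi(\cS)=\emptyset$. We claim that there is $\lambda_0>0$ such that, for all large $n$,
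\begin{equation}\label{collar}
\inf\big\{\|E'(u)-\lambda\pi'(u)\|:\ u\in\cZ_n,\ \pi_0\le\pi(u)\le\pi_3,\ |\lambda|\le\lambda_0\big\}>0.
\end{equation}
Suppose not, and pass to a weak limit on each fixed torus. The proof of Lemma \ref{PS} is not affected by the compact term $\lambda\pi'$. We obtain $u_n\ge0$ with
\[
E'(u_n)=\lambda_n\pi'(u_n),\quad\lambda_n\to0,\quad\pi(u_n)\in[\pi_0,\pi_3],\quad\|u_n\|^N\le\|u_*\|^N+1+3\eps.
\]
These functions solve the equation outside $B_\rho$. By Lemma \ref{poho}, their weak limit belongs to $\cS$, which is a contradiction.

For a large constant $C_0$, define
\[
\cO_n=\big\{u\in X_n:\ E<c_\infty,\ \nu<3\eps,\ \pi<\pi_3,\ \nu+C_0(E-c_\infty)<2\eps,\ \pi+C_0(E-c_\infty)<\pi_2\big\}.
\]
Let $c'<c_\infty$ be close to $c_\infty$. Let $\cK'$ be the set of $u\in\cS$ with $E=c'$, $\nu\le3\eps$ and $\pi\le\pi_3$. We check that $\cK'$ is finite and that (i) and (ii) of Lemma \ref{extract} hold.

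Take a Palais--Smale sequence in $\cO_n$ for each $n$, at levels tending to $c'$. Pass to a weak limit first on each torus, and then as $n\to\infty$. By Lemmas \ref{PS} and \ref{poho}, we get $u\in\cS$ with
\[
c'=E(u)+\Delta/N,\qquad\Delta\in\{0\}\cup[1,\infty),
\]
where $\Delta$ is the total loss of $\|\cdot\|^N$. Since $c<c'<c_\infty$, we have $u\ne u_*$. Then (D) forces $\Delta=0$, and $u\in\cK'$. The same argument shows that $\cK'$ is compact, hence finite. Consequently, for large $n$, $\|E'\|$ has a positive lower bound, depending on $n$, on the set appearing in (ii). On $\cK'$ we have $\nu<\eps$ and $\pi<\pi_0$, which gives (i).

It remains to choose the field $X$, with $E'[X]\ge1$. Where $\nu\ge\eps$, we use (C) to get $\|X\|\le2/\eps'$. At the other points with $\pi\ge\pi_0$, we use \eqref{collar} and the Hahn--Banach theorem to get $\lambda_0|\pi'[X]|<E'[X]$. We patch these vectors together by a partition of unity. For $C_0$ large and independent of $n$ and $c'$, the flow of $-X$ does not increase $\nu+C_0E$ where $\nu\ge3\eps/2$. Nor does it increase $\pi+C_0E$ where $\pi\ge\pi_1$. At levels close to $c_\infty$, the last two conditions defining $\cO_n$ imply $\nu<3\eps$ and $\pi<\pi_3$. So the flow stays in $\cO_n$.

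It now suffices to construct chains whose minimax values in $\cO_n$ exceed their boundary values, and have limits less than $c_\infty$ but arbitrarily close to it.

\emph{Step 3: a perturbed level near $u_*$.} Take a large $D$, with $\fZ$, $\fz$ and $W$, from Lemma \ref{top}. Put
\[
L=\log D,\quad\ell=D^{3/4},\quad A^\pm(w)=(L\pm L^{-2})\,m(w),\quad J_k(w)=E(w)-k\,g(Lm(w)).
\]
Under \eqref{near}, both $m(w)$ and $\int_{B_\rho}F(w)$ are as close to $m(u_*)$ as we wish, because $\eps$ is small and $\rho$ is large. Let $g_-$ and $g_+$ be the infimum and the supremum of $g(Lm(w))$ under \eqref{near}. As $D\to\infty$,
\begin{equation}\label{g}
g(A^\pm(w))\sim g(Lm(w)),\qquad\delta_{\ell/2}=o(g_-),\qquad g_+=o(g_-^\vartheta).
\end{equation}
Moreover, under \eqref{near},
\begin{equation}\label{vw}
v_w\le-\tfrac23Lm(w)\quad\text{on }\{|x|\ge\ell/2\}.
\end{equation}
Define the open sets
\[
\cU_k=\big\{w\in W_0^{1,N}(B_{2\ell}):\ J_k<c,\ \|w\|^N<\|u_*\|^N+\eps,\ \pi<\pi_3,\ \pi+C_0(J_k-c)<\pi_2\big\}.
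\]
They increase with $k$.

Take $u_*$ and $\gamma$ from Definition \ref{ess}, with a small radius independent of $D$ and with $\eta=\delta_{\ell/2}$. Let $\gamma_0=\chi_{\ell/2}\gamma$. By \eqref{cut}, \eqref{cutF} and \eqref{vw}, the linear homotopy from $\gamma$ to $\gamma_0$ raises $E$ by at most $C\delta_{\ell/2}$. So $\gamma_0$ lies in $\cU_{k_0}$, we have $E\le c-\eps_0/2$ on $|\partial\gamma_0|$, and $\gamma_0$ still satisfies (b).

For $k\in[k_0,k_1]$, let $c(k)$ be the infimum of $\max J_k$ over the chains homologous to $\gamma_0$ in $\cU_k$. Then
\begin{equation}\label{ck}
c-Cg_+\le c(k)<c,\qquad c(k_1)\le c(k_2)-(k_1-k_2)g_-.
\end{equation}
The first inequality follows from (b). Hence there are chains $\gamma_1$ and $\Gamma$ in $\cU_{k_1}$ with
\[
\partial\Gamma=\gamma_0+\gamma_1,\qquad J_{k_1}<c(k_2)\ \text{ on }|\gamma_1|.
\]

\emph{Step 4: the test chain.} With $z$ from Proposition \ref{upper}, let
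\[
\Phi(w,\xi,\tau)=w+z(\xi,A^+(w),\tau),\qquad P=\Phi_*\big((\gamma_0\times\fZ+\Gamma\times\fz)\times[0,1]\big).
\]
The two summands have disjoint supports, and $E(\Phi)\le E(w)+E(z)+A^+(w)m(z)$. By Proposition \ref{upper}(ii), applied with a small tolerance,
\[
E(\Phi)\le J_{k_0}(w)+\tfrac1N\quad\text{always},\qquad E(\Phi)\le J_{k_1}(w)+\tfrac1N\quad\text{if }\xi\in|\fz|.
\]
Also $\nu(\Phi)\le\eps$ and $\pi(\Phi)=\pi(w)$. Hence $|P|\subset\cO_n$, and in particular $\max_{|P|}E<c_\infty$.

The boundary of $P$ comes from $\partial\gamma_0\times\fZ\times[0,1]$, from $\gamma_1\times\fz\times[0,1]$, and from the faces $\tau\in\{0,1\}$. On all three parts,
\begin{equation}\label{bdry}
E<c(k_2)+1/N.
\end{equation}
For the faces this uses Proposition \ref{upper}(iii), \eqref{g} and \eqref{ck}.

\emph{Step 5: a lower bound.} Let $n$ be as in Lemma \ref{top}. Consider the relatively closed set
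\[
Y=\big\{u\in\cO_n:\ \xi(u)\notin W,\ \lambda(u)=0\big\},\qquad\lambda(u):=\max\Lambda_u-A^-(\chi_\ell u).
\]
We claim that, for $u\in Y$ and $w=\chi_\ell u$,
\begin{equation}\label{low}
E(u)\ge J_{k_2}(w)+1/N\qquad\text{and}\qquad w\in\cU_{k_2}.
\end{equation}
Write $\xi=\xi(u)$ and $A=A^-(w)$. Since $|\xi|\ge D-C$, the function $w$ satisfies \eqref{near}. By \eqref{vw}, $v_w+\frac12\Lambda_u\le0$ outside $B_\ell$. Also $v_w\le-A$ on $B_3(\xi)$. Put $z=\chi_\ell(\cdot-\xi)u$. From \eqref{cut} and \eqref{cutF} we get
\[
E(u)\ge E(w)+\frac1N\|z\|^N+\frac A2\int_{B_3(\xi)}F(z)-C\delta_\ell.
\]
If the last integral exceeds $1$, the inequality in \eqref{low} is clear. Suppose it does not. By (A), $F(u)$ is locally bounded in $L^2$ outside $B_{4r}(\xi)$. So $\Lambda_u$ attains its large maximum $A$ at a point $y\in B_{5r}(\xi)$. As $r$ is small and $K(\xi)\le K_2$, we have $K(y)\le(K_2+k_2)/2$. The inequality now follows from Proposition \ref{lower} and \eqref{g}. Together with $\pi(w)=\pi(u)$ and (B), it gives $w\in\cU_{k_2}$.

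\emph{Step 6: intersection.} Since $\fz$ does not bound in $W$, there is $\omega_1\in H^{j+1}(\T_n,W)$ with $\langle\omega_1,\fZ\rangle=1$. Let $\omega_2$ generate $H^1(\R,\R\setminus\{0\})$, and put
\[
\omega=\xi^*\omega_1\cup\lambda^*\omega_2\in H^{j+2}(\cO_n,\cO_n\setminus Y).
\]
After subdivision, the cap product with $\omega$ sends any chain into an arbitrarily small neighbourhood of the intersection of its support with $Y$.

The point $\xi(\Phi(w,\xi,\tau))$ is within $3r$ of $\xi$, so it lies in $W$ when $\xi\in|\fz|$. By Proposition \ref{upper}(iv), $\lambda\circ\Phi$ is negative for $\tau=0$ and positive for $\tau=1$. Thus, near $Y$, the points of $|P|$ have $w\in|\gamma_0|$, and those of $|\partial P|$ have $w\in|\partial\gamma_0|$. For such points $\chi_\ell\Phi=w$. In view of \eqref{low}, capping with $\omega$ and then applying $u\mapsto\chi_\ell u$ defines a homomorphism
\[
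H_{d+j+2}(\cO_n,|\partial P|)\longrightarrow H_d(\cU_{k_2},|\partial\gamma_0|),\qquad d=\dim\gamma_0.
\]
As maps of pairs, $\xi\circ\Phi$ and $\lambda\circ\Phi$ are homotopic to the coordinates $\xi$ and $\tau-\frac12$. By the K\"unneth formula, the homomorphism sends $[P]$ to $[\gamma_0]$.

Suppose that $P$ were homologous in $\cO_n$ to a chain on which $E<c(k_2)+1/N$. By \eqref{low}, the image of that chain would be homologous to $\gamma_0$ in $\cU_{k_2}$, and would satisfy $J_{k_2}<c(k_2)$. This contradicts the definition of $c(k_2)$. Together with \eqref{bdry}, we obtain
\[
\max_{|\partial P|}E<c(k_2)+\frac1N\le\mathfrak m_n\le\max_{|P|}E<c_\infty.
\]
Let $n\to\infty$ along a subsequence. By Step 2 and Lemma \ref{extract}, we find an essential level in $[c_\infty-Cg_+,c_\infty)$. Since $g_+\to0$ as $D\to\infty$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

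Suppose that (i) fails. By Lemma \ref{MP}, $c_0$ is essential. Every essential level $c\le c_0+(k-1)/N$ satisfies $c+1/N<(k+1)/N$, so Proposition \ref{add} applies to it. By induction on $i=1,\dots,k$, the number $c_0+i/N$ is the limit of a strictly increasing sequence of essential levels. Each essential level is the energy of a positive solution, so (ii) holds. \qed

\subsection{Proof of Theorem \ref{thm1}}

Suppose that some solution with energy less than $2/N$ is not isolated. Lattice orbits are closed and discrete, so the solutions converging to it belong to infinitely many orbits. Their energies converge by Lemma \ref{PS}, and the theorem follows.

Suppose instead that all such solutions are isolated. By Lemma \ref{MP} at least one exists. So $V$ is not constant, since otherwise small translates of this solution would be solutions too. Then $R_V$ is not constant, by Proposition \ref{robin} if $N=2$ and by hypothesis if $N\ge3$. Theorem \ref{thm2} with $k=1$ gives infinitely many distinct energies below $2/N$. \qed

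\end{document}
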